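\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{palatino}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbf C}
\newcommand{\GG}{\mathbb G}
\newcommand{\flag}{\mathcal B}
\newcommand{\orbit}{\mathcal O}
\newcommand{\nil}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Exterior powers in Springer theory]{A short proof of Sommers' formula for exterior powers in Springer theory}
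\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\flag_e$ be a Springer fiber for a simple Lie algebra, and let $V$ be the reflection representation of the Weyl group $W$. Extending a conjecture of Lehrer and Shoji, Sommers expressed the graded occurrences of $\wedge^i V$ in $H^*(\flag_e)$, with the action of the component group, in terms of those of $V$. His proof combines explicit calculations in the classical types with an inspection of the tables of Green functions in the exceptional types.

We prove the formula by one induction over the nilpotent orbits, without tables of Green functions. The inductive step rests on two properties of a free module over a polynomial ring: it has no torsion, and it has no nonsplit extension by a module of codimension at least two.

The same argument proves Sommers' conjecture that, apart from two orbits, the $W$-invariants in $H^*(\flag_e)\otimes\wedge^*V$ form an exterior algebra.
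\end{abstract}

\maketitle

\section{Introduction}

Fix a connected simple algebraic group $G$ of adjoint type and rank $n$. Write $\g$ for its Lie algebra, $W$ for its Weyl group, and $V$ for the reflection representation of $W$.

For nilpotent $e\in\g$, the cohomology of the Springer fiber $\flag_e$ lives in even degrees \cite{dlp}. It carries commuting actions of $A(e)=Z_G(e)/Z_G(e)^\circ$ and of $W$, the latter normalized to be trivial on $H^0$. Its graded character is the same in every good characteristic as over $\C$, because the Lusztig--Shoji algorithm computes it from the Springer correspondence \cite[\S24]{lusztig:V}. We therefore work over $\C$, with complex coefficients.

Our subject is the family of graded $A(e)$-modules
$$K^i_e=(H^*(\flag_e)\otimes\wedge^iV)^W,\qquad M_e=K^1_e .$$
Sommers \cite{sommers} made the following conjecture about them.

\begin{conjecture}\label{conj}
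If the orbit of $e$ is neither $F_4(a_3)$ nor $E_8(a_7)$, then $\bigoplus_i K^i_e$ is the exterior algebra on $M_e$.
\end{conjecture}

The case $e=0$ is a theorem of Solomon \cite{solomon}. Henderson \cite{henderson} treated the elements of types $A$, $B$, $C$ that are regular in a Levi subalgebra, and Sommers extended this to all $e$ in types $B$ and $C$.

For an evenly graded $A(e)$-module $X$ put $[X]=\sum_j X^{2j}q^j$, a polynomial with coefficients in the representation ring of $A(e)$. Write
$$[M_e]=q^{m_1}\pi_1+\dots+q^{m_s}\pi_s$$
with each $\pi_j$ irreducible. In the classical types the $m_j$ were found by Lehrer and Shoji \cite{lehrer-shoji} and by Spaltenstein \cite{spaltenstein}. Lehrer and Shoji conjectured that they govern the occurrences of all $\wedge^iV$ when $e$ is regular in a Levi subalgebra. This is contained in the main theorem of \cite{sommers}, which we reprove here.

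\begin{theorem}\label{main}
At most one $\pi_j$ is nontrivial. Number the $\pi_j$ so that $\pi_1,\dots,\pi_{s-1}$ are trivial. Put $d=\dim\pi_s-1$ for the orbits $F_4(a_3)$ and $E_8(a_7)$, and $d=\dim \pi_s$ for all others. Then
$$\sum_{i=0}^n [K^i_e]\,y^i=\Big(\sum_{k=0}^d y^kq^{km_s}\wedge^k\!\pi_s\Big)\prod_{j=1}^{s-1}(1+yq^{m_j}).$$
\end{theorem}

When $s=0$ the right side is read as $1$. In the notation of \cite{sommers}, $[K^i_e]$ is $\sum_\phi\langle Q_{e,\phi},\wedge^iV\rangle\phi$.

The proof in \cite{sommers} treats the classical types by combining Shoji's recursion with the formulas of Gyoja, Nishiyama and Shimura \cite{gns}, an analysis of symbols, and Spaltenstein's calculation in type $D$. The exceptional types are checked orbit by orbit against tables of Green functions \cite{bs}. We need none of those formulas, symbols or tables, and we never compute the $m_j$.

Instead we regard $\wedge^iM_x$ and $K^i_x$ as the stalks of two complexes on the nilpotent cone. Multiplication gives a morphism between them, which is an isomorphism at $x=0$ by Solomon's theorem. We then move up one orbit at a time. At each orbit, taking Ext groups produces a map $P\to N$ of modules over a polynomial ring, with $P$ free. The kernel is torsion, so it vanishes. The cokernel has codimension at least two, so it splits off as a submodule of $N$, and its support turns out to be too small for it to be nonzero. The classification enters only through a rough description of how $A(e)$ acts on $M_e$ and the facts listed in (S5) below. Conjecture \ref{conj} comes out at the same time (Theorem \ref{algebra}).

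Several ingredients are borrowed. The multiplication map, and the dimension count by induction from a Levi subalgebra, appear in \cite{henderson}. The quadrics of Section \ref{classical} are used in \cite{spaltenstein} and \cite{sommers}. Filtering Ext groups by orbits is standard \cite{lusztig:cuspidal}, \cite{jmw}, and was applied to Green functions by Kato \cite{kato}. Discarding loci of codimension two is a familiar device in equivariant cohomology, going back to \cite{chang-skjelbred}.

\section{Ext groups on the nilpotent cone}

\subsection{}
Let $\nil$ be the nilpotent cone, $\orbit_e$ the orbit of $e$, and $\cS$ the direct image of the constant sheaf under the Springer resolution $\widetilde\nil\to\nil$. The stalk of $\cS$ at $e$ is $H^*(\flag_e)$. An irreducible representation of $A(e)$ is \emph{of Springer type} if it occurs in $H^*(\flag_e)$. We use the following standard results.

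\begin{itemize}
\item[(S1)] Up to an even shift, $\cS$ is a self-dual semisimple perverse sheaf with an action of $W$. Its simple summands with support $\overline\orbit_e$ add up to a complex whose stalk at $e$ is the top cohomology of $\flag_e$. If $\chi$ has Springer correspondent $(e,\phi)$, then $\chi$ occurs in $H^*(\flag_x)$ only for $x\in\overline\orbit_e$, and its multiplicity space for $x=e$ is $\phi$ \cite{bm}.

\item[(S2)] Every representation of Springer type occurs in the top cohomology of $\flag_e$ \cite[\S24]{lusztig:V}.

\item[(S3)] If $e$ lies in a Levi subalgebra $\mathfrak l$, then the ungraded $W$-module $H^*(\flag_e)$ is induced from the cohomology of the Springer fiber of $e$ in $\mathfrak l$ \cite{lusztig:induction}.

\item[(S4)] If $e$ is not regular, then $\sum_i(-1)^iK^i_e=0$ as an ungraded virtual representation of $A(e)$. This is the case $q=1$ of
$$\sum_{w\in W}\det(q-w)\sum_j\operatorname{tr}(wc,H^{2j}(\flag_e))\,q^j=0\qquad(c\in A(e)),$$
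the orthogonality relation for Green functions between $\orbit_e$ and the regular orbit \cite{springer}, \cite[\S24]{lusztig:V}.

\item[(S5)] Let $\g$ be exceptional \cite[\S\S5.9, 13.1, 13.3]{carter}. Then $A(e)$ is a symmetric group of degree at most $5$. The only irreducible representations not of Springer type are the sign representations $\sgn$ for $G_2(a_1)$, $F_4(a_3)$ and $E_8(a_7)$.

In type $E$, the representation $V\otimes\wedge^nV$ corresponds to the minimal orbit with the trivial local system, and $E_8(a_7)$ is the only distinguished orbit whose weighted diagram has just one nonzero label. In $E_8$, the representation $\wedge^4V$ corresponds to $E_8(a_7)$ with a nontrivial local system.

In $G_2$ and $F_4$ we have $|A(e)|\le2$ for non-distinguished $e$. In $F_4$, the representation $\wedge^3V$ corresponds to $\tilde A_1$, and $\wedge^2V$ corresponds to the smallest distinguished orbit $F_4(a_3)$ with the two-dimensional irreducible representation of $S_4$.
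\end{itemize}

\subsection{}
Let $\GG=G\times\C^*$ act on $\g$ by $(g,z)x=z^{-2}\operatorname{Ad}(g)x$. All complexes will belong to the $\GG$-equivariant derived category \cite{bl}, and $\Ext(\cF,\cF')$ means $\bigoplus_k\Hom(\cF,\cF'[k])$. Put
$$\cK^i=(\cS\otimes\wedge^iV)^W,\qquad \cM=\cK^1 .$$
The stalks of these complexes at $x$ are $K^i_x$ and $M_x$.

The stabilizer $\GG_x$ of $x\in\nil$ has component group $A(x)$. The ring $R_x=H^*_{\GG_x^\circ}(\mathrm{pt})$ is a polynomial ring in $1+\rank Z_G(x)$ variables, and it is finite over $R_0$. So $\dim R_x=n+1$ only for $x=0$, and $\dim R_x=1$ exactly when $x$ is distinguished. Here and below, the dimension of a ring or of an $R_0$-module is its Krull dimension. Since $R_x$ is a domain,
\begin{equation}\label{pure}
\text{a nonzero $R_0$-submodule of a free $R_x$-module has dimension $\dim R_x$.}
\end{equation}

Suppose that the stalks of $\cF$ lie in even degrees. Because $R_x$ is also even, $\cF|_{\orbit_x}$ is a direct sum of shifted local systems. Thus the equivariant stalk
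$$\cF(x):=H^*_{\GG_x^\circ}(\cF_x)$$
is isomorphic to $R_x\otimes H^*(\cF_x)$ as a module over $R_x\rtimes A(x)$. Write $\Hom_x$ for homomorphisms of such modules, of any degree. For two complexes with even stalks, $\Ext$ over $\orbit_x$ is $\Hom_x$ between the equivariant stalks.

Fix $e$, and let $\cI$ be the sum of the simple summands of $\cS$ with support $\overline\orbit_e$. By self-duality the costalks of $\cI$ are even and contain only representations of Springer type. Denote the equivariant costalk at $x$ by $\cI^!(x)$.

\begin{lemma}\label{ext}
Let $\cF$ have even stalks.
\begin{enumerate}
\item Restriction to $\orbit_e$ maps $\Ext(\cF,\cI)$ onto $\Hom_e(\cF(e),\cI(e))$. The kernel has a finite filtration, functorial in $\cF$, with one subquotient $\Hom_x(\cF(x),\cI^!(x))$ for each orbit $\orbit_x\subset\overline\orbit_e\setminus\orbit_e$.
\item $\Ext(\cK^i,\cI)$ is a free $R_0$-module of finite rank.
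\end{enumerate}
\end{lemma}

\begin{proof}
(1) Build up $\overline\orbit_e$ by adding one orbit at a time, so that each partial union is closed. The resulting long exact sequences have only even terms, so they break into short exact sequences; see \cite[Proposition 2.6]{jmw}.

(2) The module $\Ext(\cS,\cS)$ is the equivariant Borel--Moore homology of the Steinberg variety \cite[\S8.6]{cg}. That variety is paved by equivariant affine bundles over the flag variety, so its homology is free over $R_0$. Our module is a graded direct summand of a finite sum of copies of it.
\end{proof}

\subsection{}\label{monodromy}
Let $e\ne0$. Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$, let $\g=\bigoplus\g_j$ be the eigenspace decomposition for $h$, and put $G_0=Z_G(h)$. The orbit $\Omega=G_0e$ is open and dense in $\g_2$, and $Z_{G_0}(e)$ has component group $A(e)$. Hence the fundamental group of $\Omega$ maps onto $A(e)$.

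No element $x\in\g_2\setminus\Omega$ is distinguished. This is clear for $x=0$. Otherwise choose a triple $(x,h',f')$ with $h'\in\g_0$. Then $h-h'$ is semisimple and centralizes $x$. It is nonzero, since $h=h'$ would give $[\g_0,x]=\g_2$ and so $x\in\Omega$.

Given $x\in\g_2$, take a small ball $U\subset\g_2$ around it. After moving $x$ and $U$ by an element of $G_0$, we may assume that $e\in U$. Let $\Gamma_x\subset A(e)$ be the image of the fundamental group of $U\cap\Omega$. As $\Omega$ is a cone, $\Gamma_0=A(e)$.

The cocharacter $\tau(z)=(z^h,z)$ of $\GG$ has fixed locus $\g_2$ in $\nil$. Write $H^*_\tau(\mathrm{pt})=\C[r]$. If $\cF$ has even stalks, then
$$H^*_\tau(U,\cF)=H^*_\tau(\cF_x)=\C[r]\otimes_{R_x}\cF(x).$$

\begin{lemma}\label{cycles}
The restriction map $H^*_\tau(U,\cK^i)\to H^*_\tau(\cK^i_e)^{\Gamma_x}$ is surjective once $r$ is inverted.
\end{lemma}

\begin{proof}
It suffices to prove this with $\cS$ in place of $\cK^i$. By the localization theorem, inverting $r$ replaces the Springer resolution by the map of fixed loci $p:\widetilde\nil^\tau\to\g_2$. This map is proper, has smooth source, and is a $G_0$-equivariant fibration over $\Omega$. So $H^*(p^{-1}U)\to H^*(p^{-1}e)^{\Gamma_x}$ is onto, by the local invariant cycle theorem \cite[6.2.9]{bbd}.
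\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\Lambda^i_e\subset\wedge^iM_e$ be the sum of the isotypic components of Springer type. We will show that $\Lambda^i_e\cong K^i_e$. First we describe the action of $A(e)$ on $M_e$, disregarding the grading.

\subsection{Classical types}\label{classical}

\begin{lemma}\label{lem:classical}
In the classical types, $M_e/M_e^{A(e)}$ has dimension at most one, and it is zero if $e$ is distinguished.
\end{lemma}

\begin{proof}
Let $W_J$ be the parabolic subgroup corresponding to the variety of lines in the natural representation (isotropic lines, outside type $A$). Since $V^{W_J}\neq0$, the module $M_e$ embeds in $H^*(\flag_e)^{W_J}$. By \cite{bm}, the latter is the cohomology of the variety of such lines in $\ker e$.

In types $A$ and $C$ this variety is a projective space. In types $B$ and $D$ it is cut out of $\mathbf P(\ker e)$ by a quadratic form, whose rank is the number of Jordan blocks of size one. Its cohomology is spanned by the powers of the hyperplane class, together with one more class if the rank is even and positive. The powers of the hyperplane class are invariant. For distinguished $e$ the Jordan blocks have distinct sizes, so the rank is at most one.
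\end{proof}

\subsection{\texorpdfstring{Type $E$}{Type E}}

Here the quadric is replaced by a hyperplane section of the adjoint variety. For recent work on the monodromy of such sections, see \cite{bbp}.

\begin{lemma}\label{lem:E}
In type $E$ we have $M_e=M_e^{A(e)}\oplus\pi$, where $\pi$ is zero or an irreducible representation on which $A(e)$ acts as a reflection group. Suppose that $\pi\neq0$.
\begin{enumerate}
\item There is an $x\in\g_2\setminus\Omega$ such that $\Gamma_x$ fixes a hyperplane of $\pi$ pointwise.
\item If the $G_0$-module $\g_2$ is reducible, there is an $x\in\g_2\setminus\Omega$ such that $\Gamma_x$ acts trivially on $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $e\neq0$. Let $X\subset\mathbf P(\g)$ be the projectivized minimal orbit. The tautological line bundle on $X$ resolves the closure of that orbit, so the direct image of its constant sheaf has the intersection complex of the minimal orbit as a summand. Apply the Fourier transform \cite{brylinski}, \cite{hk}. Up to shifts, the direct image becomes the direct image from the annihilator bundle
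$$\{(x,\ell)\in\g\times X: x\perp\ell\}\longrightarrow\g,$$
where $\perp$ refers to the Killing form. By (S5), the summand becomes the intersection complex on $\g$ attached to $V$, whose restriction to $\nil$ is $\cM$. Taking $\tau$-equivariant stalks at $e$ and localizing, we obtain an embedding of $A(e)$-modules
$$M_e\hookrightarrow H^*(X^\tau\cap e^\perp).$$

Each component of $X^\tau$ is a closed $G_0$-orbit in some $\mathbf P(\g_j)$. For $j\ne-2$ it lies in $e^\perp$, and $A(e)$ acts trivially on its cohomology because $G_0$ is connected. Decompose $\g_2=\bigoplus_kU_k$ into irreducible $G_0$-modules, so that $\g_{-2}=\bigoplus_kU_k^*$. These summands are pairwise nonisomorphic, so the remaining components are the highest weight orbits $Y_k\subset\mathbf P(U_k^*)$, one for each $k$.

Let $\Omega_k\subset U_k$ be the open set of linear forms that cut $Y_k$ transversally. Then $\Omega$ is Zariski open in $\prod_k\Omega_k$. By Lefschetz theory \cite[Chapter 3]{voisin}, the cohomology of the sections of $Y_k$ is the sum of a constant local system on $\Omega_k$ and the vanishing cohomology $\rho_k$. The latter is zero or irreducible. Its monodromy group is generated by loops around general points of the hypersurface $U_k\setminus\Omega_k$, and each such loop fixes a hyperplane pointwise. This group is a quotient of $A(e)$, hence finite, so it is a reflection group.

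The fundamental group of $\Omega$ maps onto that of $\prod_k\Omega_k$. Therefore the product of all these monodromy groups is a quotient of $A(e)$. No quotient of a symmetric group is a product of two nontrivial groups, so at most one $\rho_k$ has nontrivial monodromy. This proves the first assertion, with $\pi=0$ or $\pi=\rho_k$.

For (1), take a general $x$ whose component in $U_k$ lies outside $\Omega_k$. For (2), take $x\in\Omega_k\subset U_k$. Then $x\notin\Omega$, because its orbit lies in the proper subspace $U_k$, and $\rho_k$ extends to a local system near $x$.
\end{proof}

By a theorem of Steinberg \cite[Theorem 5.1.4]{gp}, the exterior powers of an irreducible reflection representation $\pi$ are irreducible and pairwise nonisomorphic. If the group acting is a symmetric group, the top power is $\sgn$.

\begin{corollary}\label{span}
Let $e$ be distinguished, with $\g$ classical or of type $E$. There is an $x\in\g_2\setminus\Omega$ such that the span of the $A(e)$-translates of $\wedge^i(M_e^{\Gamma_x})$ contains $\Lambda^i_e$.
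\end{corollary}

\begin{proof}
If $A(e)$ acts trivially on $M_e$, take $x=0$. Otherwise $\g$ is of type $E$, by Lemma \ref{lem:classical}. If $\g_2$ is reducible, use Lemma \ref{lem:E}(2).

The summands of $\g_2$ correspond to the nonzero labels in the weighted diagram of $e$, so only $E_8(a_7)$ remains. Take $x$ as in Lemma \ref{lem:E}(1). For $k<\dim\pi$ the space $\wedge^k(\pi^{\Gamma_x})$ is nonzero, so it generates $\wedge^k\pi$. The remaining power of $\pi$ is $\sgn$, which is not of Springer type.
\end{proof}

\subsection{\texorpdfstring{Types $G_2$ and $F_4$}{Types G2 and F4}}

\begin{lemma}\label{lem:GF}
Let $e$ be distinguished in $G_2$ or $F_4$. For $F_4(a_3)$ we have $M_e=1\oplus\pi$, where $\pi$ is the two-dimensional irreducible representation of $S_4$. In the other cases $A(e)$ acts trivially on $M_e$. In all cases $\dim\Lambda^i_e=\dim K^i_e$.
\end{lemma}

\begin{proof}
This is clear for regular $e$, so assume that $e$ is not regular. Recall that $K^0_e=1$ and that $\wedge^nV$ corresponds to the zero orbit. By (S1) and (S5), $K^i_e=0$ for $i\ge2$, except that $K^2_e=\pi$ for $F_4(a_3)$. So (S4) gives $M_e=1\oplus K^2_e$. For $F_4(a_3)$ it follows that $\wedge^2M_e=\pi\oplus\sgn$ and $\wedge^3M_e=\sgn$, whence $\Lambda^2_e=\pi$ and $\Lambda^3_e=0$.
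\end{proof}

Lemma \ref{lem:classical}, Lemma \ref{lem:GF} and (S5) show that, in every type,
\begin{equation}\label{all}
\Lambda^i_e=\wedge^iM_e\quad\text{unless the orbit of $e$ is $F_4(a_3)$ or $E_8(a_7)$.}
\end{equation}

\subsection{The induction}

Let $\wedge^i\cM$ be the image of the antisymmetrizer on $\cM^{\otimes i}$. Its stalk at $x$ is $\wedge^iM_x$. The cup product on $\cS$ and the product in $\wedge^*V$, followed by projection to the $W$-invariants, define a morphism
$$\psi:\wedge^i\cM\longrightarrow\cK^i .$$

\begin{proposition}\label{key}
For every nilpotent $e$, the map $\psi$ restricts to an isomorphism $\Lambda^i_e\to K^i_e$ of graded $A(e)$-modules.
\end{proposition}

\begin{proof}
We use induction on $n$, and for fixed $\g$ on $\dim\orbit_e$. For $e=0$ the statement is Solomon's theorem \cite{solomon}, and for regular $e$ it is trivial. Assume that $e$ is neither, so that $n\ge2$.

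\medskip
\emph{Step 1: Passing to Hom groups.}
For $x\in\nil$ put $L_x=R_x\otimes\Lambda^i_x\subset(\wedge^i\cM)(x)$. By Nakayama's lemma, the proposition holds for $x$ if and only if $\psi:L_x\to\cK^i(x)$ is an isomorphism. For $\phi$ of Springer type,
\begin{equation}\label{same}
\Hom_x\big((\wedge^i\cM)(x),R_x\otimes\phi\big)=\Hom_x(L_x,R_x\otimes\phi).
\end{equation}
Indeed, by \eqref{all} the two sources differ only for two distinguished orbits, and there $A(x)$ acts trivially on $R_x=\C[r]$.

By (S2), both $L_e$ and $\cK^i(e)$ are direct summands of sums of copies of $\cI(e)$. So by Yoneda's lemma it suffices to show that the map induced by $\psi$,
$$\alpha:\overline P=\Hom_e(\cK^i(e),\cI(e))\longrightarrow\overline N=\Hom_e(L_e,\cI(e)),$$
is bijective.

\medskip
\emph{Step 2: The map $\alpha$ is injective, and a small cokernel splits off.}
Put
$$P=\Ext(\cK^i,\cI),\qquad N=\Ext(\wedge^i\cM,\cI).$$
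By Lemma \ref{ext}(1), these map onto $\overline P$ and $\overline N$. By induction and \eqref{same}, $\psi$ induces an isomorphism on every subquotient that comes from a smaller orbit. Hence $P\to N$ has the same kernel and cokernel as $\alpha$.

Since $e\ne0$, the $R_0$-module $\overline P$ is torsion, whereas $P$ is free. So the kernel is zero. With $C=\operatorname{coker}\alpha$ we get an exact sequence
$$0\to P\to N\to C\to0 .$$
Suppose that $\dim C\le n-1$. As $R_0$ is a polynomial ring of dimension $n+1$, we then have $\Ext^1_{R_0}(C,P)=0$, and the sequence splits. Thus
\begin{equation}\label{split}
\text{$N$ has a submodule $T\cong C$ that maps injectively to $\overline N$.}
\end{equation}
In the next two steps we check that $\dim C\le n-1$ and show that $T=0$.

\medskip
\emph{Step 3: The element $e$ is not distinguished, or $\g$ is of type $G_2$ or $F_4$.}
We claim that $\Lambda^i_e$ and $K^i_e$ have the same dimension. For distinguished $e$ this is Lemma \ref{lem:GF}. Otherwise $e$ lies in a proper Levi subalgebra, and no simple factor of that subalgebra has type $F_4$ or $E_8$. By (S3) and Frobenius reciprocity, $\sum_i\dim(K^i_e)y^i$ is a power of $1+y$ times the product of the corresponding polynomials for the simple factors. By induction on the rank it is therefore a power of $1+y$. The exponent is the coefficient of $y$, namely $\dim M_e$. The claim follows from \eqref{all}.

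Let $D$ be the cokernel of $L_e\to\cK^i(e)$, and let $\mathbb F$ be the fraction field of $R_e$. Since $\alpha$ is injective, $\Hom_e(D,\cI(e))=0$, and hence $\Hom_e(D,\cK^i(e))=0$. The ring $\mathbb F\rtimes A(e)$ is semisimple, so $\mathbb F\otimes D$ embeds in $\mathbb F\otimes\cK^i(e)$. Clearing denominators shows that $\mathbb F\otimes D=0$.

By the claim, $L_e\to\cK^i(e)$ is then an isomorphism over $\mathbb F$. So $C$ is killed by a nonzero element of $R_e^{A(e)}$, and
$$\dim C<\dim R_e\le n .$$
Now \eqref{split} applies. Since $\overline N$ lies in a free $R_e$-module, \eqref{pure} forces $T=0$.

\medskip
\emph{Step 4: The element $e$ is distinguished, and $\g$ is classical or of type $E$.}
Here $R_e=\C[r]$, so $\dim C\le1\le n-1$ and \eqref{split} applies. Let $t\in T$, a sum of morphisms from $\wedge^i\cM$ to shifts of $\cI$. Choose $x$ as in Corollary \ref{span}, with a ball $U\ni e$ as in Section \ref{monodromy}.

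The map on stalks $t_x$ lies in the free $R_x$-module $\Hom_{R_x}((\wedge^i\cM)(x),\cI(x))$, and it generates an $R_0$-module of dimension at most one. But $x$ is not distinguished, so $\dim R_x\geq2$. By \eqref{pure}, $t_x=0$. Thus $t$ induces the zero map
$$H^*_\tau(U,\wedge^i\cM)\longrightarrow H^*_\tau(U,\cI).$$

Let $u_1,\dots,u_i\in\cM(e)^{\Gamma_x}$. By Lemma \ref{cycles} they extend over $U$ after multiplication by a power of $r$. The exterior product of the extensions is killed by $t$. Restricting to $e$ and cancelling the power of $r$, we get $t_e(u_1\wedge\dots\wedge u_i)=0$. As $t_e$ commutes with $A(e)$, Corollary \ref{span} shows that $t_e$ vanishes on $L_e$. So $t$ maps to zero in $\overline N$, and $t=0$ by \eqref{split}.
\end{proof}

\subsection{End of the proof}

We first show that at most one $\pi_j$ is nontrivial. Lemmas \ref{lem:classical}, \ref{lem:E} and \ref{lem:GF} cover every case except that of a non-distinguished $e$ in $G_2$ or $F_4$ with $|A(e)|=2$. In that case let $a$ and $b$ be the multiplicities of $1$ and $\sgn$ in $M_e$. By Proposition \ref{key},
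$$\dim (K^2_e)^{A(e)}=\tbinom a2+\tbinom b2 .$$
Now apply Lemma \ref{cycles} with $x=0$. After inverting $r$, every invariant in $H^*_\tau(\cK^2_e)$ comes from $H^*_\tau(\cK^2_0)$. By Solomon's theorem it is therefore a sum of products of two invariant elements of $H^*_\tau(\cM_e)$. Hence $\dim (K^2_e)^{A(e)}\le\binom a2$, and $b\le1$.

We now have
$$\sum_i[\wedge^iM_e]\,y^i=\Big(\sum_{k=0}^{\dim\pi_s}y^kq^{km_s}\wedge^k\!\pi_s\Big)\prod_{j=1}^{s-1}(1+yq^{m_j}).$$
Away from $F_4(a_3)$ and $E_8(a_7)$, Theorem \ref{main} follows from Proposition \ref{key} and \eqref{all}.

For these two orbits $\pi_s$ is nontrivial. For $F_4(a_3)$ this is Lemma \ref{lem:GF}. For $E_8(a_7)$, the action on $K^4_e$ is nontrivial by (S1) and (S5), and $K^4_e$ is a summand of $\wedge^4M_e$. In both cases $A(e)$ acts on $\pi_s$ as an irreducible reflection group, so $\wedge^k\pi_s$ is irreducible and equals $\sgn$ exactly when $k=\dim\pi_s$. By (S5), passing from $\wedge^iM_e$ to $\Lambda^i_e$ deletes precisely the term $k=\dim\pi_s$ in the formula above. Proposition \ref{key} now gives Theorem \ref{main} for these orbits as well. \qed

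\section{\texorpdfstring{Conjecture \ref{conj} in all types}{Conjecture 1 in all types}}

Conjecture \ref{conj} presupposes the well-known fact that $W$ acts on $H^*(\flag_e)$ by ring automorphisms, so that the invariants form an algebra. We have not needed this so far.

\begin{theorem}\label{algebra}
The multiplication map $\wedge^*M_e\to(H^*(\flag_e)\otimes\wedge^*V)^W$ is surjective for every nilpotent $e$. For $F_4(a_3)$ and $E_8(a_7)$ its kernel is the ideal generated by the top exterior power of $\pi_s$. For all other orbits it is an isomorphism.
\end{theorem}

\begin{proof}
A product of $W$-invariants is invariant, so on stalks the projection in the definition of $\psi$ does nothing, and $\psi$ is the multiplication map. It kills the isotypic components that are not of Springer type, and by Proposition \ref{key} it maps the sum of the others isomorphically onto its target. The components killed were identified in \eqref{all} and at the end of the proof of Theorem \ref{main}.
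\end{proof}

\begin{remark}
Surjectivity for the two special orbits was also predicted in \cite{sommers}. Step 4 indicates why these orbits are special. For both of them $\g_2$ is irreducible, and the local monodromy along the boundary of $\Omega$ leaves only a hyperplane of $\pi_s$ fixed. Invariant cycles then reach every exterior power of $\pi_s$ except the top one, and that one is lost.
\end{remark}

\end{document}
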